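\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Rad{\operatorname{Rad}}
\def\Fitt{\operatorname{Fitt}}
\def\Coker{\operatorname{Coker}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Alt{{\textstyle\bigwedge}}
\let\tensor=\otimes
\let\phi=\varphi

\begin{document}

\title{Fitting ideals of symmetric, exterior and Schur powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a ring containing $\QQ$ we determine all Fitting ideals of all
tensor powers and Schur functors of a finitely generated module. Apart
from a complete list of exceptions, they are explicit products of
Fitting ideals of the module. The proof rests on a maximal rank theorem
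that contains the Hochster--Laksov theorem and Kostant's conjecture for
$\SL_n$, and answers a question of Fr\"oberg and Lundqvist.
\end{abstract}
\maketitle

Suppose that $M$ is a finitely generated module over a commutative ring
$R$. If $M$ is presented by $\phi:R^m\to R^n$, its Fitting ideals are
the ideals of minors $\Fitt_j(M)=I_{n-j}(\phi)$. From $\phi$ one obtains
much larger matrices presenting the symmetric, exterior and tensor
powers of $M$. The aim of this note is to compute their ideals of
minors, of every size. We assume throughout that $\QQ\subset R$.

Let $F$ be a tensor power or a Schur functor $S_\lambda$ of degree
$d\ge2$, where $S_{(d)}=S^d$ and $S_{(1^d)}=\Alt^d$. Put
$f(t)=\dim F(\QQ^t)$. Passing to residue fields, one finds
$$
\Rad\Fitt_k(F(M))=\Rad\Fitt_j(M)\quad\text{if}\quad f(j)\le k<f(j+1).
$$
Over a discrete valuation ring one can say more. If $M$ is a sum of
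cyclic modules of lengths $a_1\ge a_2\ge\cdots$, then $M\tensor M$ has
length $\sum(2i-1)a_i$, which means that
\begin{equation}
\Fitt_0(M\tensor M)=\Fitt_0(M)\Fitt_1(M)^2\Fitt_2(M)^2\cdots.
\label{square}
\end{equation}
For other rings, valuations yield such formulas only up to integral
closure.

Bruns and Vasconcelos \cite{BVa} met this difficulty for the minors of
$S^d(\phi)$, $\Alt^d(\phi)$ and $\phi\tensor\psi$. They obtained exact
formulas for the maximal minors, which in the generic case span an
irreducible representation, and bounds for the lower order minors. The
minors in \eqref{square} span a representation with many components.
Nevertheless \eqref{square} is true as it stands, and it is the first
case of a general rule. For $k\ge0$ set $f_k(-1)=0$ and
$$
f_k(j)=\max\bigl(f(j)-k,0\bigr),\qquad
c_k(j)=f_k(j+1)-2f_k(j)+f_k(j-1)\qquad (j\ge0).
$$

\begin{theorem}\label{main}
Let $M$ be a finitely generated $R$-module.
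\begin{enumerate}
\item[(1)] Unless $F$ is $S^2$, $\Alt^3$ or an even exterior power, one
has
\begin{equation}
\Fitt_k(F(M))=\prod_{j\ge0}\Fitt_j(M)^{c_k(j)}\label{product}
\end{equation}
for all $k\ge0$.
\item[(2)] For $F=\Alt^d$, $d\ge3$, equation \eqref{product} holds for
all $k\ge1$.
\item[(3)] For each functor excluded in \textup{(1)}, equation
\eqref{product} fails when $k=0$ and $M$ is presented by a generic
square matrix of suitable size.
\end{enumerate}
\end{theorem}

Almost all factors in \eqref{product} are equal to $R$. For example,
$$
\Fitt_0(S^dM)=\prod_{j\ge0}\Fitt_j(M)^{\binom{j+d-2}{d-2}},\qquad d\ge3.
$$
The proof will also give the Fitting ideals in the excluded cases. We
translate the problem into one of linear algebra (Lemma \ref{translate})
and solve the latter by a dimension count over Schubert cells (Theorem
\ref{rank}). At the end we return to the lower order minors of
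\cite{BVa}.

We need some facts from De Concini, Eisenbud and Procesi \cite{DEP}; see
also Bruns and Vetter \cite[Section 11]{BV}. Our partitions
$\mu=(\mu_1,\dots,\mu_n)$ are highest weights, hence conjugate to the
shapes used in these references and in \cite{BVa}. We write
$\nu\trianglelefteq\mu$ if $|\nu|=|\mu|$ and
$\nu_1+\dots+\nu_j\le\mu_1+\dots+\mu_j$ for all $j$. With $\mu_{n+1}=0$,
put
$$
J_\mu(\phi)=I_1(S_\mu(\phi)),\qquad
P_\mu(\phi)=\prod_{i=1}^n I_i(\phi)^{\mu_i-\mu_{i+1}}.
$$
Let $E=\QQ^m$ and $V=\QQ^n$ with $m\ge n$, and let $X$ be the generic
matrix of a map $E\to V$. The entries of $S_\mu(X)$ span an irreducible
$\GL(E)\times\GL(V)$-module $L_\mu\cong S_\mu E\tensor S_\mu V^*$, and
$\QQ[X]=\bigoplus_\mu L_\mu$. Moreover,
\begin{equation}
P_\mu(\phi)=\sum_{\nu\trianglelefteq\mu}J_\nu(\phi)\label{dep}
\end{equation}
for $\phi=X$, and therefore for every $\phi$.

Next we write down a presentation of $F(M)$. Let $B=F(V)$, and let $A$
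be the part of $F(V\oplus\QQ z)$ of degree $1$ in $z$. Substituting
$v\in V$ for $z$ defines a $\GL(V)$-equivariant bilinear map
$$
V\times A\to B,\qquad (v,u)\mapsto v\cdot u.
$$
For $F=S^d$ or $\Alt^d$ this is the multiplication of forms of degree
$d-1$ by linear forms. For every submodule $N$ of $R^n=R\tensor V$,
\begin{equation}
F(R^n/N)=(R\tensor B)/N\cdot(R\tensor A).\label{present}
\end{equation}
Indeed, for a tensor power this is the right exactness of the tensor
product, and one passes to $S_\lambda$ by applying an idempotent of the
group algebra of the symmetric group.

Let $e_1,\dots,e_n$ be the basis of $V$, and let $V_j$ be the span of
$e_1,\dots,e_j$. We call a partition $\mu=(\mu_1,\dots,\mu_n)$
\emph{independent} if the $|\mu|$ vectors
\begin{equation}
e_i\cdot u_a,\qquad 1\le i\le n,\quad 1\le a\le\mu_i,\label{vectors}
\end{equation}
are linearly independent for some $u=(u_1,\dots,u_{\mu_1})\in
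A^{\mu_1}$. They are then independent for general $u$, and the property
can be tested after extending scalars to $\CC$.

\begin{lemma}\label{translate}
Let $M$ be the cokernel of $\phi:R^m\to R^n$, and let $0\le k<f(n)$.
Then $\Fitt_k(F(M))$ is the sum of the ideals $J_\mu(\phi)$, where $\mu$
runs through the independent partitions of $f(n)-k$.
\end{lemma}

\begin{proof}
After appending zero columns we may assume $m\ge n$. Both sides are
compatible with specialization, so we can take $\phi=X$. Put
$r=f(n)-k$. By \eqref{present}, $F(M)$ is presented by a map
$R\tensor E\tensor A\to R\tensor B$. Its $r$-minors span the image $W$
of a $\GL(E)\times\GL(V)$-linear map
$$
\Alt^r(E\tensor A)\tensor\Alt^rB^*\to\QQ[X]_r.
$$
Thus $W$ is a sum of certain $L_\mu$ with $|\mu|=r$. Now $L_\mu$ is the
full isotypic component of type $\mu$ of $\QQ[X]$ for the group $\GL(E)$
alone. Hence $L_\mu\subset W$ if and only if the $\GL(E)$-linear map
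$$
\Alt^r(E\tensor A)\to\QQ[X]\tensor\Alt^rB
$$
is non-zero on some highest weight vector of weight $\mu$.

By the Cauchy formula
$\Alt^r(E\tensor A)=\bigoplus_\mu S_\mu E\tensor S_{\mu'}A$, in which
$\mu'$ is the conjugate partition, these highest weight vectors form the
$\GL(A)$-module $S_{\mu'}A$. It is irreducible if $\mu_1\le\dim A$ and
zero otherwise. Consequently it is spanned by the vectors
$$
w(u)=\bigwedge_{i=1}^n\bigwedge_{a=1}^{\mu_i}
(\varepsilon_i\tensor u_a),\qquad u\in A^{\mu_1},
$$
where $\varepsilon_1,\dots,\varepsilon_m$ is the basis of $E$. The image
of $w(u)$ is the exterior product of the vectors $x_i\cdot u_a$,
$a\le\mu_i$, where $x_i$ is the $i$-th column of $X$. If it is non-zero,
then it is non-zero at a rational point at which $x_1,\dots,x_n$ is a
basis of $V$. Acting by $\GL(V)$ on this point and on $u$, we can
arrange that $x_i=e_i$ for $i\le n$. So $L_\mu\subset W$ exactly when
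$\mu$ is independent.
\end{proof}

The vectors \eqref{vectors} with $i\le j$ lie in the kernel of
$F(V)\to F(V/V_j)$. An independent partition therefore satisfies
\begin{equation}
\mu_1+\dots+\mu_j\le f(n)-f(n-j),\qquad j=1,\dots,n.\label{admissible}
\end{equation}
We call $\mu$ \emph{admissible} if \eqref{admissible} holds.

Write $\Delta^2g(t)=g(t+1)-2g(t)+g(t-1)$ for a function $g$. Sorting the
weights of $F$ by their supports, one sees that
$f(t)=\sum_{i\ge1}a_i\binom ti$ with $a_i\ge0$. Hence $\Delta^2f(t)$ is
non-negative and non-decreasing for $t\ge1$. In particular the numbers
$$
\kappa_i=f(n-i+1)-f(n-i),\qquad i=1,\dots,n,
$$
form a partition $\kappa$. It satisfies \eqref{admissible} with equality
for all $j$.

We will show that admissibility is almost always sufficient for
independence. The numerical part of the argument is the next lemma. For
$g(t)=t^2$ its first assertion is essentially the type A case of a
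result of Chiriv\`\i, Kumar and Maffei \cite{CKM} on the dominant
weights below $2\rho$.

\begin{lemma}\label{convex}
Let $g$ be a real function on $\{0,\dots,n\}$ with $g(0)=0$ and
$\Delta^2g(t)\ge2$ for $0<t<n$. Let $\nu_1\le\dots\le\nu_n$ be real
numbers whose partial sums $\Sigma_t=\nu_1+\dots+\nu_t$ satisfy
$\Sigma_t\ge g(t)$ for all $t$. Then
\begin{equation}
\sum_{i=1}^r\nu_{t_i}\ge g(r)+\sum_{i=1}^r(t_i-i)\label{estimate}
\end{equation}
whenever $r\ge1$ and $1\le t_1<\dots<t_r\le n$.

Suppose that equality holds and that $\Sigma_t>g(t)$ for $1\le t\le r$.
Then $q=t_r$ is greater than $r$, one has $\nu_1=\dots=\nu_q=g(q)/q$,
and $\Delta^2g(t)=2$ for $0<t<q$.
\end{lemma}

\begin{proof}
Put $q=t_r$ and $h(t)=\#\{i:t_i\le t\}$ for $t=0,\dots,q$. Let $\hat h$
be the least concave majorant of $h$. Denote its vertices by
$0=p_0<\dots<p_s=q$ and its slopes by $\alpha_1>\dots>\alpha_s$. Since
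$h(t)<h(q)$ for $t<q$, we have $\alpha_s>0$. Put $\alpha_{s+1}=0$ and
$r_j=h(p_j)=\hat h(p_j)$. Then $0=r_0<\dots<r_s=r$ and $r_j\le p_j$.

Summation by parts gives
\begin{equation}
\sum_{i=1}^r\nu_{t_i}
=\sum_{j=1}^s(\alpha_j-\alpha_{j+1})\Sigma_{p_j}
+\sum_{t=1}^{q-1}\bigl(\hat h(t)-h(t)\bigr)(\nu_{t+1}-\nu_t).
\label{parts}
\end{equation}
The terms of the second sum are non-negative. With the notation
$g[a,b]=(g(b)-g(a))/(b-a)$, the first sum is at least
$$
\sum_{j=1}^s(\alpha_j-\alpha_{j+1})g(p_j)
=\sum_{j=1}^s(r_j-r_{j-1})\,g[p_{j-1},p_j].
$$
The number $g[a,b]-a-b$ is a slope of the convex function $g(t)-t^2$, so
it is non-decreasing in $a$ and $b$. Therefore
\begin{equation}
g[p_{j-1},p_j]\ge g[r_{j-1},r_j]+(p_{j-1}-r_{j-1})+(p_j-r_j).
\label{slope}
\end{equation}
Here $p_{j-1}-r_{j-1}\ge0$, and $p_j-r_j\ge t_{r_j}-r_j\ge t_i-i$ for
$r_{j-1}<i\le r_j$. Multiplying \eqref{slope} by $r_j-r_{j-1}$ and
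summing over $j$, we obtain \eqref{estimate}.

Under the additional hypotheses all these estimates are equalities. From
$\Sigma_{p_1}=g(p_1)$ we get $p_1>r\ge r_1$. If $s\ge2$, we would have
discarded the positive term $p_1-r_1$ in \eqref{slope} for $j=2$. So
$s=1$, $q=p_1>r$, and $t_i-i=q-r$ for all $i$. It follows that
$\hat h(t)=rt/q>h(t)$ for $0<t<q$, and \eqref{parts} forces
$\nu_1=\dots=\nu_q$. The common value is $g(q)/q$. Finally the convex
function $g(t)-t^2$ has the same slope on $[0,r]$ and on $[0,q]$, and so
it is linear on $[0,q]$.
\end{proof}

Let $F=\Alt^d$ with $d\ge3$. We call an admissible partition
$(\mu_1,\dots,\mu_n)$ of $f(n)$ \emph{exceptional} in the following two
cases:
\begin{itemize}
\item[(i)] $d$ is even, $n\ge d+1$, and the last $d+1$ entries are equal
to $1$;
\item[(ii)] $d=3$, $n\ge5$, and the last $5$ entries are equal to $2$.
\end{itemize}
For the other functors no partition is exceptional.

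\begin{theorem}\label{rank}
Let $\mu=(\mu_1,\dots,\mu_n)$ be a partition.
\begin{enumerate}
\item[(1)] If $F$ is neither $S^2$ nor $\Alt^2$, then $\mu$ is
independent if and only if it is admissible and not exceptional.
\item[(2)] If $F$ is $S^2$ or $\Alt^2$, then $\mu$ is independent if and
only if $\mu_i\le\kappa_i$ for all $i$. Here $\kappa_i=n-i+1$ for $S^2$
and $\kappa_i=n-i$ for $\Alt^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work over $\CC$.

(1) Assume first that $\mu$ is admissible and $|\mu|=f(n)$. We must
decide whether the vectors \eqref{vectors} span $B$ for general $u$. For
a non-zero linear form $\theta$ on $B$ put
\begin{align*}
N(\theta)&=\{v\in V:\theta(v\cdot A)=0\},\\
K(\theta)&=\{i:e_i\notin N(\theta)+V_{i-1}\}.
\end{align*}
The $e_i$ with $i\in K(\theta)$ form a basis of $V/N(\theta)$. By
\eqref{present}, $\theta$ factors through $F(V/N(\theta))$.

Fix a subset $K=\{n+1-t_1,\dots,n+1-t_r\}$ of $\{1,\dots,n\}$, where
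$t_1<\dots<t_r$. Let $\Theta_K\subset\PP(B^*)$ be the constructible set
of the classes $[\theta]$ with $K(\theta)=K$. For such $\theta$ the space
$N(\theta)$ has a basis of the form
$$
e_j+\sum_{i\in K,\ i<j}c_{ij}e_i,\qquad j\notin K.
$$
Thus it lies in a Schubert cell of dimension $\sum_i(t_i-i)$. It follows
that $\Theta_K$ is empty if $f(r)=0$, and that otherwise
$$
\dim\Theta_K\le f(r)-1+\sum_{i=1}^r(t_i-i).
$$

Let $Z_K\subset\Theta_K\times A^{\mu_1}$ consist of the pairs
$([\theta],u)$ for which $\theta$ kills all the vectors \eqref{vectors}.
Then $\mu$ is independent if and only if no $Z_K$ has dense image in
$A^{\mu_1}$. For $[\theta]\in\Theta_K$ the linear forms
$\theta(e_i\cdot{-})$ on $A$, $i\in K$, are linearly independent, because
the $e_i$ are independent modulo $N(\theta)$. So the fibers of
$Z_K\to\Theta_K$ have codimension at least $\sum_{i\in K}\mu_i$ in
$A^{\mu_1}$. Put $\nu_t=\mu_{n+1-t}$. We conclude that the image of $Z_K$
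is not dense if $f(r)=0$ or
\begin{equation}
\sum_{i=1}^r\nu_{t_i}\ge f(r)+\sum_{i=1}^r(t_i-i).\label{goal}
\end{equation}

Since $|\mu|=f(n)$, admissibility says that $\nu_1+\dots+\nu_t\ge f(t)$
for all $t$. In order to apply Lemma \ref{convex} we modify $f$ for small
arguments. Suppose that $b\ge1$ is an integer with
\begin{equation}
f(b)\le b\qquad\text{and}\qquad
\frac{f(b+1)}{b+1}\ge\frac{f(b)}{b}+1.\label{junction}
\end{equation}
Define $g(t)=t\bigl(t-b+f(b)/b\bigr)$ for $t\le b$ and $g(t)=f(t)$ for
$t\ge b$. Then $g(t)\le0$ for $t<b$, whence $g\le f$. We have
$\Delta^2g(t)=2$ for $0<t<b$, and
$$
\Delta^2g(b)=2+(b+1)\Bigl(\frac{f(b+1)}{b+1}-\frac{f(b)}{b}-1\Bigr)\ge2.
$$
For $t>b$ one has
$\Delta^2g(t)=\Delta^2f(t)\ge\Delta^2f(b)\ge\Delta^2g(b)$. So Lemma
\ref{convex} applies to $g$, and it proves \eqref{goal} for all $r\ge b$.

We choose $b$ as follows. For $F=S_\lambda$ let $\ell$ be the number of
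non-zero parts of $\lambda$.
\begin{itemize}
\item For a tensor power take $b=1$. Then $f(1)=1$ and $f(2)\ge4$.
\item If $\lambda$ is not a rectangle, take $b=\ell-1$. Then $f(b)=0$,
and $f(\ell)\ge\ell$ since the weight $\lambda$ has at least $\ell$
distinct permutations.
\item If $\lambda=(a^\ell)\ne(2)$ with $a\ge2$, take $b=\ell$. Then
$f(b)=1$ and
$f(b+1)=\binom{a+\ell}{\ell}\ge\ell+3\ge(\ell+1)(1+1/\ell)$.
\item If $\lambda=(1^d)$ with $d\ge3$, take $b=d+1$. Then $f(b)=b$ and
$f(b+1)/(b+1)=(d+1)/2\ge2$.
\end{itemize}
In each case \eqref{junction} holds. In the first three cases $f(r)=0$
for $r<b$, and therefore $\mu$ is independent.

For $F=\Alt^d$ the sets $K$ with $r=d$ remain. Here $g(t)=t(t-d)$ for
$t\le d+1$. Thus $g(t)<f(t)$ for $1\le t\le d$, and $f(d)=g(d)+1$. So
\eqref{goal} can fail only if equality holds in \eqref{estimate}, and
then the second part of Lemma \ref{convex} applies. We have
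$\Delta^2g(d+1)=2$ only for $d=3$, in which case $\Delta^2g(5)=4$. With
$q=t_r$ this leaves two possibilities:
$$
q=d+1,\ \ \nu_1=\dots=\nu_q=1;\qquad\quad
d=3,\ \ q=5,\ \ \nu_1=\dots=\nu_5=2.
$$
Put $\bar V=V/V_{n-q}$, and denote images in $\Alt\bar V$ by bars. The
least element of $K$ is $n-q+1$. Hence $V_{n-q}\subset N(\theta)$ for
$[\theta]\in\Theta_K$, and $\theta$ factors through $\Alt^d\bar V$.

In the first situation the images of the vectors \eqref{vectors} span
$\bar V\wedge\bar u_1$. This space is all of $\Alt^d\bar V$ exactly when
the general alternating form $(v,w)\mapsto v\wedge w\wedge\bar u_1$ on
$\bar V$ is non-degenerate, that is, when $d$ is odd. For odd $d$ the
image of $Z_K$ is therefore not dense, and $\mu$ is independent. For even
$d$ we are in the exceptional case (i), and the vectors \eqref{vectors}
do not span $B$.

The second situation is the exceptional case (ii). Regard $\bar u_1$ and
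$\bar u_2$ as general alternating forms on the $5$-dimensional space
$\bar V^*$. Their radicals are distinct lines, spanned by $\xi_1$ and
$\xi_2$, say. The equations $\bar u_1(\xi_2,\xi)=\bar u_2(\xi_1,\xi)=0$
have a solution $\xi$ outside the span of $\xi_1,\xi_2$. Both forms
vanish on the span of $\xi_1,\xi_2,\xi$. Hence
$\xi_1\wedge\xi_2\wedge\xi$ kills all the vectors \eqref{vectors}, and
$\mu$ is not independent. This settles the case $|\mu|=f(n)$.

Now let $\mu$ be admissible with $|\mu|<f(n)$. It suffices to enlarge
$\mu$ to an admissible partition of $f(n)$ that is not exceptional. Let
$i$ be minimal such that \eqref{admissible} is strict for all $j\ge i$.
If $i>1$, then equality holds for $j=i-1$, and so
$\mu_{i-1}\ge\kappa_{i-1}\ge\kappa_i>\mu_i$. Thus, raising $\mu_i$ by
$1$, we get an admissible partition $\mu^+$. By repeating this step we
may assume $|\mu^+|=f(n)$.

Suppose that $\mu^+$ is exceptional. Let $q=d+1$ in case (i) and $q=5$ in
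case (ii), and put $p=n-q+1$. As $\mu$ is a partition, either $i<p$ or
$i=n$. We raise $\mu_p$ instead of $\mu_i$. If $p>1$, then $\mu^+$
satisfies \eqref{admissible} with equality for $j=p-1$, so that
\begin{equation}
\mu^+_{p-1}\ge\kappa_{p-1}=\binom{q}{d-1}\ge\mu^+_p+2.\label{gap}
\end{equation}
The result is therefore a partition. If $i<p$, it is admissible because
$\mu^+$ is. If $i=n$, it arises from $\mu^+$ by replacing the last $q$
entries with
\begin{equation}
(2,1^{d-1},0)\qquad\text{or}\qquad(3,2,2,2,1),\label{tails}
\end{equation}
respectively. The sum of the last $t$ entries is still at least
$\binom td$ for every $t$, so it is again admissible. In neither case is
it exceptional.

(2) The choice $u_a=e_{n+1-a}$ shows that $\kappa$ is independent, and
so is every partition contained in it. Conversely, suppose that $\mu$ is
independent and $\mu_s>\kappa_s$ for some $s$. Then
$u_1,\dots,u_{\kappa_s+1}$ span a subspace $U\subset V$ of dimension
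$\kappa_s+1$, and $V_s\tensor U\to B$ is injective. For $F=S^2$ there are
independent vectors $v,w\in V_s\cap U$, and $v\tensor w-w\tensor v$ lies
in the kernel. For $F=\Alt^2$ there is a non-zero $v\in V_s\cap U$, and
$v\tensor v$ lies in the kernel. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $M=R^n/N$. Only the factors with $j<n$ matter in \eqref{product}.
By \eqref{present}, each side is the directed union of the corresponding
ideals for the modules $R^n/N'$ with $N'\subset N$ finitely generated.
So we may assume $M=\Coker\phi$. For $k\ge f(n)$ both sides are equal to
$R$.

Let $r=f(n)-k>0$. The function $f_k$ is convex and non-decreasing. Hence
the numbers $\pi_i=f_k(n-i+1)-f_k(n-i)$, $i=1,\dots,n$, form a partition
$\pi$, and
$$
\pi_1+\dots+\pi_j=\min\bigl(r,\,f(n)-f(n-j)\bigr).
$$
Thus a partition $\mu$ of $r$ is admissible if and only if
$\mu\trianglelefteq\pi$. Furthermore $\pi_i-\pi_{i+1}=c_k(n-i)$, so that
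the right hand side of \eqref{product} is $P_\pi(\phi)$.

Under the hypotheses of (1) or (2), every admissible partition of $r$ is
independent by Theorem \ref{rank}. Now \eqref{product} follows from
Lemma \ref{translate} and \eqref{dep}.

For (3) take $\mu=(2,2,2)$ if $F=S^2$, take $\mu=(2^5)$ if $F=\Alt^3$,
and take $\mu=(1^{d+1})$ if $F=\Alt^d$ with $d$ even. Let $m=n$ be the
number of entries. Then $\mu$ is an admissible partition of $f(n)$ that
is not independent. So $L_\mu$ is contained in the right hand side of
\eqref{product}, but not in the left hand side.
\end{proof}

\begin{remark}
(a) Lemma \ref{translate} and Theorem \ref{rank} also describe the cases
in which \eqref{product} fails. For $F=S^2$ or $\Alt^2$, the ideal
$\Fitt_k(F(M))$ is the sum of the $J_\mu(\phi)$ over the partitions
obtained by removing $k$ boxes from the staircase $\kappa$. For $d\ge3$
one gets $\Fitt_0(\Alt^dM)$ by omitting the exceptional partitions from
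$\sum_{\mu\trianglelefteq\kappa}J_\mu(\phi)$.

(b) Let $M=\Coker X$ with $m\ge n$, and let $F$ and $k$ be as in Theorem
\ref{main}(1) or (2). Products of determinantal ideals are intersections
of symbolic powers, $P_\mu(X)=\bigcap_iI_i(X)^{(\mu_i+\dots+\mu_n)}$; see
\cite{DEP} or \cite[Section 10]{BV}. Therefore
$$
\Fitt_k(F(M))=\bigcap_{j=0}^{n-1}\Fitt_j(M)^{(f_k(j+1))}.
$$
In particular this ideal is integrally closed, and the same argument
applies to its powers. At a point where $F(M)$ needs $e>k$ generators,
the elements of $\Fitt_k(F(M))$ must vanish to order at least $e-k$. The
formula says that there is no other condition.

(c) Let $\rho=(n-1,\dots,1,0)$ and $M=\Coker X$ with $m=n$. By (a) we have
$\Fitt_0(\Alt^2M)=J_\rho(X)$ and $\Fitt_0(S^2M)=\det(X)J_\rho(X)$. Since
$M\tensor M=S^2M\oplus\Alt^2M$, equation \eqref{square} becomes
$$
J_\rho(X)^2=P_{2\rho}(X).
$$
So $L_\rho\tensor L_\rho$ maps onto
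$\bigoplus_{\mu\trianglelefteq2\rho}L_\mu$, and $S_\rho E\tensor S_\rho E$
contains $S_\mu E$ for every $\mu\trianglelefteq2\rho$. This is Kostant's
conjecture for $\SL_n$, first proved by Berenstein and Zelevinsky
\cite{BZ}. We have not used their theorem.

(d) The hypothesis $\QQ\subset R$ enters through \eqref{dep} and the
complete reducibility in Lemma \ref{translate}. We make no claim about
\eqref{product} for other rings.
\end{remark}

Hochster and Laksov \cite{HL} proved that general forms of degree
$d-1\ge2$ in a polynomial ring generate as much as possible in degree
$d$. The incidence varieties $Z_K$ refine a parameter count of the kind
used in that context, by recording the position of $N(\theta)$ relative
to a flag. Their theorem now extends to all Schur modules.

\begin{corollary}\label{HL}
Let $F$ be different from $S^2$ and $\Alt^2$, and let
$u_1,\dots,u_s\in A$ be general. Then
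$$
\dim(V\cdot u_1+\dots+V\cdot u_s)=\min\bigl(sn,f(n)\bigr),
$$
with precisely the following exceptions: $F=\Alt^d$ with $d$ even,
$n=d+1$ and $s=1$; and $F=\Alt^3$ with $n=5$ and $s=2$.
\end{corollary}

\begin{proof}
Let $\mu$ be the partition of $r=\min(sn,f(n))$ whose $n$ entries differ
by at most $1$. Then $\mu_1\le s$. It is the least partition of $r$ with
$n$ entries for the order $\trianglelefteq$, and so it is admissible. If
it is not exceptional, Theorem \ref{rank} gives the assertion. If it is
exceptional, then \eqref{gap} shows that $\mu=(1^{d+1})$ with $n=d+1$, or
$\mu=(2^5)$ with $n=5$. For $s=\mu_1$ we obtain the listed exceptions.
For $s>\mu_1$ we can replace $\mu$ by the independent partition in
\eqref{tails}.
\end{proof}

The first exception, a single form of odd degree $n-2$, occurs in the
work of Lundqvist and Nicklasson \cite{LN}. The second was found by
Fr\"oberg and L\"ofwall \cite[Theorem 10.1]{FLo}. Fr\"oberg and Lundqvist
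\cite[Question 5.2]{FLu} asked whether the Hochster--Laksov theorem has
further counterexamples in the exterior algebra. By Corollary \ref{HL},
for forms of degree at least $2$ there are none besides these.

We come back to the lower order minors of the matrices $F(\phi)$ and
$\phi\tensor\psi$. The two bounds in \cite[Theorem 3]{BVa} can be
replaced by an equality as well. Its proof is much simpler than that of
Theorem \ref{main}, but the answer is less explicit.

\begin{theorem}\label{plethysm}
Let $\phi$ and $\psi$ be maps of finite free $R$-modules, and $r\ge1$.
Then
$$
I_r(F(\phi))=\sum_{S_\mu\subset\Alt^r\circ F}J_\mu(\phi),\qquad
I_r(\phi\tensor\psi)=\sum_{|\mu|=r}J_\mu(\phi)J_{\mu'}(\psi).
$$
The first sum extends over the Schur functors occurring in the plethysm
$\Alt^r\circ F$.
\end{theorem}

\begin{proof}
The $r$-minors of $F(\phi)$ are the entries of $\Alt^r(F(\phi))$. As a
polynomial functor over $\QQ$, the composite $\Alt^r\circ F$ is a direct
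sum of Schur functors $S_\mu$; see Macdonald
\cite[Chapter I, Appendix A]{Mac}. So rational changes of bases,
independent of $\phi$, transform $\Alt^r(F(\phi))$ into a block diagonal
matrix with blocks $S_\mu(\phi)$. They do not affect the ideal of
entries. The same argument applies to $\phi\tensor\psi$, where the Cauchy
formula gives the blocks $S_\mu(\phi)\tensor S_{\mu'}(\psi)$.
\end{proof}

One should not expect a criterion as simple as \eqref{admissible} for the
partitions in the first sum. For each fixed $d\ge3$ it is NP-hard to
decide whether $S_\mu$ occurs in $\Alt^r\circ S^d$, by a theorem of
Fischer and Ikenmeyer \cite{FI}. Hence it is NP-hard to decide whether
$L_\mu\subset I_r(S^d(X))$.

To compare the results, let $X$ be a generic $3\times3$ matrix, and write
$M=\Coker X$ and $I_i=I_i(X)$. One has
$$
\Alt^3S^3V=S_{(7,1,1)}V\oplus S_{(6,3)}V\oplus S_{(5,3,1)}V\oplus
S_{(3,3,3)}V,
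$$
with summands of dimensions $28$, $64$, $27$ and $1$. By Theorem
\ref{plethysm} the ideal $I_3(S^3(X))$ has $28^2+64^2+27^2+1=5610$
minimal generators, the number found by computer in \cite{BVa}. The
module $S^3M$, on the other hand, is presented by a $10\times18$ matrix.
For its minors of sizes $10$ and $9$, Theorem \ref{main} gives
$$
\Fitt_0(S^3M)=I_3I_2^2I_1^3,\qquad \Fitt_1(S^3M)=I_2^3I_1^3.
$$
For the symmetric square the product formula fails by a single generator:
$\Fitt_0(S^2M)=J_{(3,2,1)}(X)$ has $64$ minimal generators, whereas
$I_3I_2I_1$ has $65$. The missing one is $\det(X)^2$.

\end{document}
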